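\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\oH}{\overline{H}}
\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\CSpec}{\operatorname{C-Spec}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}\ }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Alternating words and Hecke algebras]{Alternating words and the
calibrated spectrum of Hecke algebras of type ADE}
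\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C08, 05E10, 20F55}
\keywords{Affine Hecke algebras; calibrated representations; seminormal
forms; skew tableaux; Yang--Baxter equation}

\begin{abstract}
We give a short proof of Poulain d'Andecy's theorem that the calibrated
spectrum of the affine Hecke algebra $H(R,\sv)$ of type ADE is parametrised
by admissible standard tableaux. Both sets are shown to consist of the
characters for which, along the whole truncated orbit, no simple root and no
sum of two adjacent simple roots takes the value $1$. The proof starts from
the defining relations and assumes nothing about representations in type GL.
It also yields the irreducible seminormal representations, and its algebraic
half applies to every root datum of type ADE.
\end{abstract}

\maketitle

\section{Introduction}

\para{1.}
In Young's seminormal form for the symmetric group, each basis vector is a
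joint eigenvector of the Jucys--Murphy elements, and its eigenvalues are the
contents of a standard tableau. Okounkov and Vershik \cite{OV} showed that the
tableaux can in fact be derived from the relations satisfied by these
elements. For an affine Hecke algebra, the analogous representations are those
on which the large commutative subalgebra acts diagonally. They are called
\emph{calibrated}, and the characters of this subalgebra occurring in them form
the \emph{calibrated spectrum}. In type GL, by the work of Cherednik \cite{Ch}
and Ram \cite{Ra1}, this spectrum is parametrised by standard tableaux of
placed skew shapes.

\para{2.}
Poulain d'Andecy \cite{PdA} extended this picture to an affine Hecke algebra
$H(R,\sv)$, attached to a root system $R$ of type ADE and a vertex $\sv$ of its
Dynkin diagram. A standard tableau of type $(R,\sv)$ is a compatible family of
classical tableaux, one for each branch issuing from $\sv$. It is admissible if
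its truncated orbit under the Weyl group contains only standard tableaux. His
main result \cite[Theorem 7.2]{PdA} is that the calibrated spectrum of
$H(R,\sv)$ consists exactly of the sequences of contents of admissible
standard tableaux. It comes with an explicit irreducible representation for
each admissible orbit \cite[Propositions 7.1 and 7.7]{PdA}. The purpose of this
note is to prove these statements in a simpler way.

\para{3.}
The proof in \cite{PdA} is a reduction to type GL. The Bernstein basis is used
to identify up to three subalgebras of that type, and Ram's theorem \cite{Ra1}
is applied to them twice: once to constrain the spectrum, and once to obtain
the quadratic and cubic relations in the seminormal form. The remaining
relations are checked with the help of braid relations for the truncated
action. Tableaux are recovered from their contents by an induction with four
cases.

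There is also Ram's theory for the weight lattice of an arbitrary root system
\cite{Ra2,Ra3}. It goes further, since it classifies the irreducible calibrated
modules, and it draws on principal series modules and on Steinberg's theorem on
stabilisers.

\para{4.}
None of these tools is used below. Call a truncated orbit \emph{separated} if
its elements never take the value $1$ on a simple root or on a sum of two
adjacent simple roots. For a character $\chi$ with truncated orbit $\oO_\chi$,
we prove
\[
\chi\text{ is in the calibrated spectrum}
\iff \oO_\chi\text{ is separated}
\iff \chi\text{ is an admissible tableau}.
\]
Section \ref{sec-prel} contains the definitions.

The second equivalence is proved in Section \ref{sec-tab}. We follow the
boundary of a skew diagram while its nodes are added. Each unit segment of the
boundary has only two possible slopes, and this one fact shows both which words
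are sequences of contents and why the contents determine the tableau.

The first equivalence is proved in Section \ref{sec-rep}. We absorb the
truncation into a scalar coefficient that vanishes at both $q^2$ and $q^{-2}$.
The braid relation then reduces to the equality of two products of the same
three scalars, with no boundary cases to distinguish. Conversely, separation is
read off from the defining relations applied to one weight vector. Section
\ref{sec-rep} never uses the particular lattice of $H(R,\sv)$ to prove this
equivalence, so the quotient algebras of \cite{PdA} are covered at the same
time.

\para{5.}
The ingredients have precedents, and our contribution is to arrange them so that
nothing else is needed. Separation is the simply-laced case of Ram's rank two
condition \cite[Section 3]{Ra2}. For the weight lattice, the first equivalence
above is therefore his, as are the seminormal formulas. Lemma \ref{lem-weight}
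is the basic property of the usual intertwining operators. Identity
\eqref{YB} underlies the Baxterisation of the Hecke algebra \cite{Jo}. The idea
of using it backwards, to deduce the braid relation, appears for cyclotomic
Hecke algebras in \cite[Lemma 7]{OP}, where it serves to construct an auxiliary
algebra. The exclusion of equal contents at distance one or two, and the
shortening argument of Proposition \ref{prop-adm}, go back to \cite{OV}; see
also \cite{KR,OP}. Subwords in two neighbouring contents are used in
\cite{KR,SV}. The encoding of a skew tableau by a moving boundary is classical;
see for instance \cite[Section 2]{Go}. These references are given for credit
only, and no proof below depends on them.

\section{Preliminaries on affine Hecke algebras and truncated orbits}
\label{sec-prel}

\subsection{Affine Hecke algebras}

Let $q$ be an indeterminate, and put $K:=\C(q)$ and $z:=q-q^{-1}$. Let $R$ be
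an irreducible root system of type ADE with root lattice $Q_R$. The simple roots
$\alpha_i$ are indexed by the set $I$ of vertices of the Dynkin diagram, and we
write $i\sim j$ for adjacent vertices. Fix a finitely generated free
$\Z$-module $L\supseteq Q_R$, together with extensions
$\alpha_i^\vee\colon L\to\Z$ of the simple coroots. The Weyl group acts on $L$
by $r_i(x):=x-\alpha_i^\vee(x)\alpha_i$.

The $K$-algebra $H(R,L)$ has generators $g_i$ ($i\in I$) and $X^x$ ($x\in L$).
Its relations are $X^0=1$, $X^xX^y=X^{x+y}$ and
\begin{gather}
g_iX^x-X^{r_i(x)}g_i=z\,\frac{X^x-X^{r_i(x)}}{1-X^{-\alpha_i}}\,,
\label{cross}\\
g_i^2=zg_i+1\,,\label{quad}\\
g_ig_jg_i=g_jg_ig_j\quad\text{if } i\sim j\,,\qquad
g_ig_j=g_jg_i\quad\text{if } i\neq j,\ i\not\sim j\,.\label{braid}
\end{gather}
The fraction in \eqref{cross} denotes the Laurent polynomial obtained by
carrying out the division.

\subsection{Calibrated spectrum and truncated orbits}

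A \emph{character} is a homomorphism $\chi\colon L\to K^\times$. If the $X^x$
act on a space $V$, we put
\[
V_\chi:=\{v\in V\ |\ X^xv=\chi(x)v\text{ for all }x\in L\},
\]
and call $\chi$ a \emph{weight} of $V$ when $V_\chi\neq0$. A finite-dimensional
$H(R,L)$-module is \emph{calibrated} if every $X^x$ is diagonalisable on it. The
\emph{calibrated spectrum} $\CSpec H(R,L)$ is the set of all weights of
calibrated modules.

The Weyl group acts on characters by $(r_i\chi)(x)=\chi(r_i(x))$. In particular,
\begin{equation}\label{act}
(r_i\chi)(\alpha_j)=
\begin{cases}
\chi(\alpha_i)^{-1}&\text{if } j=i,\\
\chi(\alpha_i)\chi(\alpha_j)&\text{if } j\sim i,\\
\chi(\alpha_j)&\text{otherwise.}
\end{cases}
\end{equation}

\begin{definition}
\textbf{(i)} The move $\chi\mapsto r_i\chi$ is \emph{allowed} if
$\chi(\alpha_i)\neq q^{\pm2}$. The \emph{truncated orbit} $\oO_\chi$ is the set
of characters reached from $\chi$ by sequences of allowed moves.

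\textbf{(ii)} A character $\chi$ is \emph{separated} if $\chi(\alpha_i)\neq1$
for all $i$, and $\chi(\alpha_i+\alpha_j)\neq1$ for all $i\sim j$. A truncated
orbit is \emph{separated} if all its elements are.
\end{definition}

By \eqref{act}, the reverse of an allowed move is allowed. So the truncated
orbits partition the characters into finite sets.

\begin{remark}
In \cite[Definition 4.5]{PdA}, the sequence of moves is required to be a reduced
word. This gives the same orbits. Indeed, the successive moves
$r_{i_1},\dots,r_{i_m}$ from $\chi$ are allowed if and only if
$\chi(\beta_p)\neq q^{\pm2}$ for all the roots
$\beta_p:=r_{i_1}\cdots r_{i_{p-1}}(\alpha_{i_p})$. These roots define the walls
crossed by the gallery of Weyl chambers attached to the word. A reduced word for
the same element crosses only the walls separating the two end chambers, and
every gallery with these ends crosses those walls.\hfill$\triangle$
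\end{remark}

\subsection{The algebra $H(R,\sv)$}

Choose $\sv\in I$. Let $L_{R,\sv}:=\Z\eps\oplus Q_R$, with
$\alpha_\sv^\vee(\eps):=-1$ and $\alpha_i^\vee(\eps):=0$ for $i\neq\sv$, and set
\[
H(R,\sv):=H(R,L_{R,\sv}).
\]
For $i\neq\sv$, let $i^-$ be the neighbour of $i$ in the direction of $\sv$. Let
$\sv^-:=0$ be an extra symbol. The elements
\[
\delta_0:=\eps,\qquad \delta_i:=\delta_{i^-}+\alpha_i\quad(i\in I)
\]
form a basis of $L_{R,\sv}$. We identify a character $\chi$ with the sequence
$(\chi(\delta_j))_{j\in I\cup\{0\}}$.

\para{Words along branches.}
A \emph{branch} is a sequence $(i_0,i_1,\dots,i_m)$ in which $i_0=0$ and
$(i_1,\dots,i_m)$ is a maximal path of the Dynkin diagram starting at $i_1=\sv$.
There are at most three branches. The \emph{word} of $\chi$ along such a branch
is $(c_0,\dots,c_m)$, where $c_p:=\chi(\delta_{i_p})$. We need two properties of
these words.
\begin{itemize}
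\item[(a)] We have $\chi(\alpha_{i_p})=c_p/c_{p-1}$, and every vertex and every
edge lies on a branch. So $\chi$ is separated if and only if, in each of its
words, equal letters are at distance at least $3$.
\item[(b)] The integer $\alpha_{i_p}^\vee(\delta_{i_s})$ is $-1$ for $s=p-1$, is
$1$ for $s=p$, and is $0$ otherwise. So $r_{i_p}$ acts on the word along this
branch by exchanging $c_{p-1}$ and $c_p$. The move is allowed if and only if
$c_p\neq q^{\pm2}c_{p-1}$.
\end{itemize}
The effect of the move on the other branches will play no role.

\section{Standard tableaux and admissibility}\label{sec-tab}

\subsection{Classical tableaux and alternating words}

A node $(x,y)\in\Z^2$ lies in row $x$, in column $y$ and on diagonal $y-x$. A
\emph{lower set} is a set of nodes that contains, with each of its nodes, those
above it and those to its left. A \emph{skew diagram} is a translate of a
non-empty difference $\lambda/\mu$ of Young diagrams. Equivalently, it is a
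finite non-empty difference of two nested lower sets. Its \emph{components} are
its intersections with the maximal runs of consecutive occupied diagonals.

A \emph{placed} skew diagram is a finite family of skew diagrams, each with a
place $\gamma\in K^\times$, the places being distinct modulo $q^{2\Z}$. The
\emph{content} of the node $(x,y)$ in the diagram with place $\gamma$ is
$\gamma q^{2(y-x)}$. A \emph{standard tableau} of size $N+1$ is a bijective
filling of a placed skew diagram by $0,\dots,N$ that increases along rows and
down columns. As in \cite[Section 5]{PdA}, we identify tableaux that differ by
the following operations:
\begin{itemize}
\item reordering the diagrams;
\item shifting a diagram horizontally, and changing its place so as to keep the
contents;
\item sliding components along the diagonals.
\end{itemize}
The contents of the entries $0,\dots,N$ of a tableau $\bT$ form a word
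$\Seq(\bT)$.

\begin{definition}
A word with letters in $K^\times$ is \emph{alternating} if, for every
$c\in K^\times$, the occurrences of $c$ and of $q^2c$ alternate in it.
Equivalently, both $q^2c$ and $q^{-2}c$ occur between any two occurrences of a
letter $c$.
\end{definition}

\begin{proposition}\label{prop-word}
The map $\Seq$ is a bijection from the standard tableaux of size $N+1$ onto the
alternating words of length $N+1$.
\end{proposition}

\begin{proof}
Different cosets of $q^{2\Z}$ do not interact, either in tableaux or in the
alternation condition. So we may fix one place $\gamma$ and consider a word
$(\gamma q^{2d_0},\dots,\gamma q^{2d_N})$ with $d_p\in\Z$.

Describe a lower set, other than $\emptyset$ and $\Z^2$, by its boundary: let
$F(d)$ be the value of $x+y$ at the first node of diagonal $d$ outside the set.
The functions obtained are exactly those with $F(d)\equiv d\pmod 2$ and with all
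\emph{slopes} $F(d+1)-F(d)$ equal to $\pm1$. Call them \emph{profiles}.

A filling is standard precisely when adding its nodes in order, to the smaller
of the two lower sets, gives a lower set at each step. Adding a node on diagonal
$d$ increases $F(d)$ by $2$. Hence the standard tableaux with the given word
arise from the profiles $F_0$ for which all the functions
\[
F_{p+1}:=F_p+2\cdot\mathbf{1}_{\{d_p\}}\qquad(p=0,\dots,N)
\]
are again profiles. The entry $p$ then lies on diagonal $d_p$, at
$x+y=F_p(d_p)$.

Now follow the slope of $F_p$ between $d$ and $d+1$ as $p$ grows. It falls by
$2$ when $d_p=d$, rises by $2$ when $d_p=d+1$, and is otherwise unchanged. So it
stays in $\{1,-1\}$ if and only if $d$ and $d+1$ alternate in $(d_0,\dots,d_N)$
and the initial slope is $1$ if $d$ comes first, $-1$ if $d+1$ comes first. If
neither occurs, both initial slopes will do.

The slopes of $F_0$ can be prescribed independently, so a tableau exists if and
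only if the word is alternating. In that case $F_0$ is determined up to an even
constant on each run of occupied diagonals. This determines the tableau up to
sliding its components.
\end{proof}

\subsection{Tableaux of type $(R,\sv)$}

The following are Definitions 6.1 and 6.3 of \cite{PdA}. There a tableau is
always written as a triple, with redundant members if there are fewer than three
branches.

\begin{definition}
A \emph{standard tableau of type $(R,\sv)$} is a family $\bT$ consisting of a
standard tableau of size $m+1$ for each branch $(i_0,\dots,i_m)$. Whenever two
branches share $i_0,\dots,i_k$, their tableaux must have the same subtableau on
the entries $0,\dots,k$. We denote by $\Seq(\bT)$ the character of $L_{R,\sv}$
whose words are the words of contents of these tableaux.

The tableau $\bT$ is \emph{admissible} if every element of $\oO_{\Seq(\bT)}$ is
of the form $\Seq(\bT')$, with $\bT'$ standard of type $(R,\sv)$.
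\end{definition}

Apply Proposition \ref{prop-word} to the branches and to their common initial
segments. It shows that $\Seq$ is a bijection from the standard tableaux of type
$(R,\sv)$ onto the characters all of whose words are alternating.

\begin{proposition}\label{prop-adm}
The map $\Seq$ is a bijection from the admissible standard tableaux of type
$(R,\sv)$ onto the characters of $L_{R,\sv}$ with separated truncated orbit.
\end{proposition}

\begin{proof}
We must show that a truncated orbit $\oO$ is separated if and only if all the
words of all its elements are alternating. In an alternating word, equal letters
are at distance at least $3$. By (a), this gives one implication.

Conversely, let $\oO$ be separated. Call a block $c\,u\,c$ of consecutive
letters \emph{bad} if the word $u$ lacks at least one of $q^2c$, $q^{-2}c$.
Suppose that a bad block occurs in some word of some element of $\oO$, and take
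one of minimal length.

By (a), $u$ has at least two letters. By minimality, $u$ does not contain $c$.
The first letter of $u$ is $q^2c$ or $q^{-2}c$: otherwise, by (b), an allowed
move would exchange it with the first $c$ and leave a shorter bad block. The
same holds for the last letter of $u$. As $u$ contains only one of these two
values, it begins and ends with the same letter $c'=q^{\pm2}c$. But $u$ lacks
$c=q^{\mp2}c'$, so $u$ is itself a shorter bad block. This is a contradiction.
\end{proof}

\section{Construction of representations and calibrated spectrum}
\label{sec-rep}

In this section the lattice $L$ is again arbitrary. For $t\in K^\times$ with
$t\neq1$, put
\[
a(t):=\frac{zt}{t-1}\,,\qquad
b(t):=\begin{cases}
0&\text{if } t=q^{\pm2},\\[0.2em]
q^{-1}+a(t)=\dfrac{qt-q^{-1}}{t-1}&\text{otherwise.}
\end{cases}
\]
The function $a$ is injective. Its values $a(q^2)=q$ and $a(q^{-2})=-q^{-1}$ are
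the two roots of the quadratic relation \eqref{quad}. From
$a(s)+a(t)-z=\frac{z(st-1)}{(s-1)(t-1)}$ we get
\begin{equation}\label{id-a}
a(t)+a(t^{-1})=z\,,\qquad
a(st)\bigl(a(s)+a(t)-z\bigr)=a(s)a(t)\quad\text{if } st\neq1\,.
\end{equation}
The first of these identities gives
\begin{equation}\label{id-b}
b(t)b(t^{-1})=1+a(t)a(t^{-1})\,,
\end{equation}
where both sides vanish for $t=q^{\pm2}$.

\begin{lemma}\label{lem-weight}
Let $V$ be a space with an action of the $X^x$ and with an arbitrary operator
$g_i$. Let $v\in V_\chi$, and assume that $t:=\chi(\alpha_i)\neq1$. Then
\eqref{cross} holds on $v$ for all $x\in L$ if and only if
$(g_i-a(t))v\in V_{r_i\chi}$.
\end{lemma}

\begin{proof}
On $v$, the left side of \eqref{cross} gives $(\chi(x)-X^{r_i(x)})\,g_iv$, and
the right side gives $(\chi(x)-X^{r_i(x)})\,a(t)v$. So the relation says that
$X^{r_i(x)}$ acts on $(g_i-a(t))v$ by the scalar $\chi(x)=(r_i\chi)(r_i(x))$.
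\end{proof}

\subsection{Representations attached to separated orbits}

Let $\oO$ be a separated truncated orbit. On the space $V_\oO$ with basis
$\{v_\chi\}_{\chi\in\oO}$, define operators by
\begin{equation}\label{rep}
X^xv_\chi:=\chi(x)\,v_\chi\,,\qquad
\bigl(g_i-a(t)\bigr)v_\chi:=b(t)\,v_{r_i\chi}\,,\quad
\text{where } t=\chi(\alpha_i).
\end{equation}
Here and below, a term with coefficient $0$ is omitted. The definition makes
sense because $b(t)\neq0$ exactly when the move is allowed. For $L=L_{R,\sv}$ we
have $t=\chi(\delta_i)/\chi(\delta_{i^-})$, and \eqref{rep} is the seminormal
form of \cite[Section 7.1]{PdA}.

\begin{proposition}\label{prop-rep}
Formulas \eqref{rep} make $V_\oO$ an irreducible calibrated $H(R,L)$-module with
set of weights $\oO$. Distinct orbits give non-isomorphic modules.
\end{proposition}

\begin{proof}
The relations among the $X^x$ are clear, and \eqref{cross} holds by Lemma
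\ref{lem-weight}. Fix $\chi\in\oO$ and $i\neq j$, and write
\[
g:=g_i,\quad h:=g_j,\quad s:=\chi(\alpha_i),\quad t:=\chi(\alpha_j),\quad
A:=a(s),\quad B:=a(t).
\]
We apply \eqref{rep} repeatedly, using \eqref{act} to find the successive
arguments of $a$ and $b$.

\textbf{1.} By \eqref{id-a}, we have
$(g-a(s^{-1}))(g-a(s))=g^2-zg+a(s)a(s^{-1})$. This operator multiplies $v_\chi$
by $b(s)b(s^{-1})$. So \eqref{quad} follows from \eqref{id-b}.

\textbf{2.} Let $i\not\sim j$. Both $(g-A)(h-B)$ and $(h-B)(g-A)$ send $v_\chi$
to $b(s)b(t)\,v_{r_ir_j\chi}$, and their difference is $gh-hg$.

\textbf{3.} Let $i\sim j$. Since $\chi$ is separated, $C:=a(st)$ is defined. We
expand:
\[
(g-B)(h-C)(g-A)=ghg-(A\,gh+B\,hg)-Cg^2+C(A+B)g+ABh-ABC\,.
\]
Subtract the same identity with $(g,A)$ and $(h,B)$ exchanged. By Step 1,
$g^2-h^2=z(g-h)$, so the coefficient of $g-h$ in the result is $C(A+B-z)-AB$.
This is $0$ by \eqref{id-a}. Hence
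\begin{equation}\label{YB}
(g-B)(h-C)(g-A)-(h-A)(g-C)(h-B)=ghg-hgh\,.
\end{equation}
The two products on the left send $v_\chi$ respectively to
\[
b(s)\,b(st)\,b(t)\;v_{r_ir_jr_i\chi}\qquad\text{and}\qquad
b(t)\,b(st)\,b(s)\;v_{r_jr_ir_j\chi}\,.
\]
These vectors are equal, which completes the proof of \eqref{braid}.

\textbf{4.} The weight spaces of $V_\oO$ are the lines $Kv_\chi$, so a non-zero
submodule contains some $v_\chi$. By \eqref{rep}, it then contains $v_{r_i\chi}$
for every allowed move, and hence the whole basis. Finally, modules attached to
distinct orbits have different weights.
\end{proof}

\subsection{Calibrated spectrum}

We can now prove the main result. Part (ii) is \cite[Theorem 7.2]{PdA}.

\begin{theorem}\label{theo}
\textup{\textbf{(i)}} For any lattice $L$, a character $\chi$ belongs to
$\CSpec H(R,L)$ if and only if $\oO_\chi$ is separated.

\textup{\textbf{(ii)}} The map $\Seq$ is a bijection from the admissible
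standard tableaux of type $(R,\sv)$ onto $\CSpec H(R,\sv)$.
\end{theorem}

\begin{proof}
Part (ii) follows from (i) and Proposition \ref{prop-adm}. If $\oO_\chi$ is
separated, then $\chi$ is in the spectrum by Proposition \ref{prop-rep}. For the
converse, let $V$ be a calibrated module. We show that its weights are separated
and are stable under allowed moves. Let $0\neq v\in V_\chi$.

\textbf{1.} Suppose that $\chi(\alpha_i)=1$. For $x=\alpha_i$, the right side of
\eqref{cross} is $z(X^{\alpha_i}+1)$, so
\[
(1-X^{-\alpha_i})\,g_iv=2z\,v\,.
\]
Then $v$ lies in both the image and the kernel of the diagonalisable operator
$1-X^{-\alpha_i}$, which is impossible. So no weight takes the value $1$ on a
simple root.

\textbf{2.} Let $s:=\chi(\alpha_i)$, and suppose that $r_i\chi$ is not a weight.
Lemma \ref{lem-weight} gives $g_iv=a(s)v$. Then $a(s)\in\{q,-q^{-1}\}$ by
\eqref{quad}, that is, $s=q^{\pm2}$. So allowed moves take weights to weights.

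\textbf{3.} Let $i\sim j$ and $t:=\chi(\alpha_j)$, and suppose that $st=1$. By
\eqref{act} and Step 1, neither $r_i\chi$ nor $r_j\chi$ is a weight. By Step 2,
$\{s,t\}=\{q^2,q^{-2}\}$, and $g_i,g_j$ act on $v$ by $q$ and $-q^{-1}$ in some
order. The two sides of the braid relation then act on $v$ by $-q$ and $q^{-1}$,
a contradiction. So $\chi$ is separated.
\end{proof}

\subsection{The algebra $\oH(R,\sv)$}

Let $\omega$ be the fundamental weight attached to $\sv$, and put
$\oH(R,\sv):=H(R,Q_R+\Z\omega)$. Let $n_0$ be the least positive integer with
$n_0\omega\in Q_R$, and let $\Delta:=n_0\eps+n_0\omega\in L_{R,\sv}$. We recover
\cite[Proposition 7.5(ii)]{PdA}.

\begin{corollary}
The calibrated spectrum of $\oH(R,\sv)$ is in bijection with the admissible
standard tableaux $\bT$ of type $(R,\sv)$ such that $\Seq(\bT)$ takes the value
$1$ on $\Delta$.
\end{corollary}

\begin{proof}
Consider the map $L_{R,\sv}\to Q_R+\Z\omega$ that fixes $Q_R$ and sends $\eps$ to
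$-\omega$. It is onto, has kernel $\Z\Delta$, and is compatible with the coroots.
So the characters of $Q_R+\Z\omega$ are the characters of $L_{R,\sv}$ trivial on
$\Delta$, with the same values on roots and the same truncated orbits. Now apply
Theorem \ref{theo}(i) and Proposition \ref{prop-adm}.
\end{proof}

\begin{thebibliography}{PdA}

\bibitem[Ch]{Ch} I.~Cherednik, \emph{A new interpretation of Gelfand--Tzetlin
bases}, Duke Math. J. \textbf{54} (1987), 563--577.

\bibitem[Go]{Go} A.~Gordenko, \emph{Limit shapes of large skew Young tableaux
and a modification of the TASEP process}, arXiv:2009.10480.

\bibitem[Jo]{Jo} V.~F.~R.~Jones, \emph{Baxterization}, Internat. J. Modern
Phys. B \textbf{4} (1990), 701--713.

\bibitem[KR]{KR} A.~Kleshchev and A.~Ram, \emph{Homogeneous representations of
Khovanov--Lauda algebras}, J. Eur. Math. Soc. \textbf{12} (2010), 1293--1306;
arXiv:0809.0557.

\bibitem[OP]{OP} O.~V.~Ogievetsky and L.~Poulain d'Andecy, \emph{Jucys--Murphy
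elements and representations of cyclotomic Hecke algebras}, arXiv:1206.0612.

\bibitem[OV]{OV} A.~Okounkov and A.~Vershik, \emph{A new approach to
representation theory of symmetric groups}, Selecta Math. (N.S.) \textbf{2}
(1996), 581--605; revised version, arXiv:math/0503040.

\bibitem[PdA]{PdA} L.~Poulain d'Andecy, \emph{Young tableaux and
representations of Hecke algebras of type ADE}, J. Comb. Algebra \textbf{1}
(2017), 371--423. Statement numbers refer to the preprint of May 2016,
arXiv:1605.04125.

\bibitem[Ra1]{Ra1} A.~Ram, \emph{Skew shape representations are irreducible},
Contemp. Math. \textbf{325} (2003), 161--189; arXiv:math/0401326.

\bibitem[Ra2]{Ra2} A.~Ram, \emph{Calibrated representations of affine Hecke
algebras}, arXiv:math/0401323.

\bibitem[Ra3]{Ra3} A.~Ram, \emph{Affine Hecke algebras and generalized standard
Young tableaux}, J. Algebra \textbf{260} (2003), 367--415; arXiv:math/0401329.

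\bibitem[SV]{SV} T.~Suzuki and M.~Vazirani, \emph{Tableaux on periodic skew
diagrams and irreducible representations of the double affine Hecke algebra of
type A}, Int. Math. Res. Not. (2005), no.~27, 1621--1656; arXiv:math/0406617.

\end{thebibliography}

\end{document}
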